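\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{pro}[theorem]{Proposition}
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Def}[theorem]{Definition}
\newtheorem{Rem}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\p}{\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\vp}{\varphi}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\reg}{reg}
\DeclareMathOperator{\sing}{sing}
\DeclareMathOperator{\vol}{vol}

\begin{document}
\title[Translating equations on arbitrary open sets]{The Dirichlet problem of translating mean curvature equations on arbitrary bounded open sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

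\begin{abstract}
Zhou solved the Dirichlet problem of the translating mean curvature equation on mean convex $C^2$ domains whose closure contains no closed minimal hypersurface. We remove both the boundary regularity and the non-minimal condition. On every bounded open set that is mean convex in the barrier sense, and for every speed, there is a largest solution with values in $[-\infty,\infty)$. It takes its boundary values except possibly along a closed minimal hypersurface lying in the boundary. We determine exactly when the problem is classically solvable for all continuous data. For $C^{1,\mathrm{Dini}}$ data we prove a global Lipschitz estimate that does not depend on the curvature or the regularity of the boundary. The Dini condition is optimal. The minimal surface equation is included.
\end{abstract}
\maketitle

\section{Introduction}
Let $(N,g)$ be a connected complete Riemannian manifold of dimension $n\ge2$. Throughout, $\Omega\subset N$ is a nonempty bounded open set whose complement has more than one point. Nothing is assumed about the regularity of $\p\Omega$. Our subject is the problem
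\begin{equation}\label{DP}
\left\{\begin{aligned}
\dv\Big(\frac{Du}{\omega}\Big)&=\frac{\alpha}{\omega}&&\text{in }\Omega,\qquad \omega=\sqrt{1+|Du|^2},\\
u&=\psi&&\text{on }\p\Omega,
\end{aligned}\right.
\end{equation}
with $\psi\in C(\p\Omega)$. Since $u$ may be replaced by $-u$, we take $\alpha\ge0$. We write $\M u=\omega\dv(Du/\omega)$, so that the equation reads $\M u=\alpha$. A solution is \emph{classical} if it lies in $C^2(\Omega)\cap C(\bar\Omega)$.

\subsection{Background}
For $\alpha=0$ and $C^2$ domains in $\R^n$, Jenkins and Serrin \cite{JS} showed that \eqref{DP} is solvable for all data exactly when $\p\Omega$ has nonnegative mean curvature. Miranda \cite{Mir} extended the existence part to Lipschitz domains that are mean convex in a variational sense; see also \cite[Chapter 15]{Giu}. For $\alpha>0$ and smooth Euclidean domains we refer to Wang \cite{Wang} and White \cite{W15}.

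In a manifold a height estimate may fail. Casteras, Heinonen and Holopainen \cite{CHH} obtained solutions under a Ricci curvature condition. Zhou \cite{Z19} proved that \eqref{DP} has a classical solution for all $\alpha$ and $\psi$ provided that
\begin{enumerate}
\item[(a)] $\p\Omega$ is $C^2$ and has nonnegative mean curvature;
\item[(b)] $\bar\Omega$ contains no closed minimal hypersurface, a small singular set being allowed if $n>7$.
\end{enumerate}
He also showed that there is no classical solution on the hemisphere for $\alpha=n$. Gao and Zhou \cite{GZ1,GZ2} carried this theorem over to conformal cones. Later Zhou \cite{Z22} weakened (b) to his Nc-$f$ condition, which for \eqref{DP} excludes only minimal hypersurfaces that bound a subdomain. All of these Riemannian results need a $C^2$ boundary.

\subsection{Main Results}
We use mean convexity in the barrier sense.

\begin{Def}\label{def:mc}
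The open set $\Omega$ is \emph{mean convex} if the following holds at each $y\in\p\Omega$. Whenever $f$ is $C^2$ near $y$, $Df(y)\neq0$, and $f|_{N\setminus\Omega}$ has a local maximum at $y$, the trace of the Hessian $D^2f(y)$ on $\ker df(y)$ is nonpositive.
\end{Def}

In other words, every $C^2$ domain touching $\p\Omega$ from inside has nonnegative mean curvature at the contact point; compare White \cite{W16}. For $C^2$ domains this is condition (a). The property passes to finite intersections and to unions of components. By the maximum principle \cite{W10} it holds for the complement of the support of any stationary $(n-1)$-varifold. Thus $\{|x|<1,\ x_1^2+x_2^2<x_3^2+x_4^2\}\subset\R^4$ is mean convex, although its boundary is not Lipschitz and contains an unstable cone.

By a \emph{closed minimal hypersurface} we mean a nonempty compact set that is the support of a stationary integral $(n-1)$-varifold and is a smooth embedded hypersurface outside a closed set of Hausdorff dimension at most $n-8$. The latter set is empty if $n\le7$. A \emph{subsolution} of \eqref{DP} is a continuous function $v:\Omega\to[-\infty,\infty)$ that is $C^2$ with $\M v\ge\alpha$ where it is finite, and satisfies $\limsup_{x\to y}v(x)\le\psi(y)$ for all $y\in\p\Omega$.

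The first theorem assumes mean convexity and nothing else.

\begin{theorem}\label{thm:A}
Let $\Omega$ be mean convex, $\alpha\ge0$ and $\psi\in C(\p\Omega)$. Then \eqref{DP} has a largest subsolution $u$. Where it is finite, $u$ is smooth and $\M u=\alpha$. The sets
\[
P=\{x\in\Omega:u(x)=-\infty\},\qquad Z=\{y\in\p\Omega:\liminf_{x\to y}u(x)=-\infty\}
\]
do not depend on $\psi$, and the following hold.
\begin{enumerate}
\item $\lim_{x\to y}u(x)=\psi(y)$ for every $y\in\p\Omega\setminus Z$.
\item $Z$ is empty or a closed minimal hypersurface.
\item If $Z$ is empty, then $P$ is compact, and either $P$ is empty or $\p P$ is a closed minimal hypersurface.
\end{enumerate}
\end{theorem}

We call $u$ the \emph{maximal solution}. Under (b) both $Z$ and $P$ are empty, so Zhou's theorem holds with no boundary regularity. If we only know that $\p\Omega$ contains no closed minimal hypersurface, then at every speed the graph of $\psi$ bounds a translating graph, possibly with cylindrical ends. For smooth strictly mean convex domains and constant data, such graphs are familiar from elliptic regularization \cite{I94,W15}.

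Next we decide when the solution is classical. A \emph{bowl of speed $\beta$ in $\Omega$} is a smooth solution of $\M U=\beta$ on a nonempty open set $D\subset\Omega$ such that $U\to+\infty$ at $\p D$. Let $\alpha_*(\Omega)$ be the infimum of the speeds of all bowls in $\Omega$, with $\inf\emptyset=\infty$.

\begin{theorem}\label{thm:B}
For every $\Omega$ we have $\alpha_*(\Omega)>0$. Problem \eqref{DP} has a classical solution for every $\psi\in C(\p\Omega)$ if and only if $\Omega$ is mean convex and $\alpha<\alpha_*(\Omega)$. The solution is then unique. If $\alpha\ge\alpha_*(\Omega)$, there is no classical solution for any $\psi$.
\end{theorem}

\begin{cor}\label{cor:C}
Let $\Omega$ be mean convex. If no open subset of $\Omega$ has a closed minimal hypersurface as its boundary, then \eqref{DP} is classically solvable for all $\alpha$ and $\psi$. The converse is true for $n\le7$ and false for every $n\ge8$.
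\end{cor}

\begin{Rem}
Thus mean convexity alone is necessary and sufficient if $\alpha=0$, and also if $N$ is $\R^n$ or a Cartan--Hadamard manifold. For $C^2$ domains the first assertion of Corollary \ref{cor:C} is essentially that of \cite{Z22}. For $n\ge8$ we do not have a description of the case $\alpha_*=\infty$ in terms of minimal hypersurfaces alone.
\end{Rem}

The last theorem gives the regularity up to the boundary. A \emph{modulus} is a continuous concave increasing function $\eps$ on $[0,\infty)$ with $\eps(0)=0$. It is \emph{Dini} if $\int_0^1\eps(t)t^{-1}dt<\infty$. We consider data that extend to $\psi\in C^1(N)$ with
\begin{equation}\label{data}
|D\psi|\le M,\qquad |D\psi(x)-D\psi(x')|\le M\eps(d(x,x')),
\end{equation}
where vectors are compared by parallel transport along minimizing geodesics.

\begin{theorem}\label{thm:D}
Let $\Omega$ be mean convex and contained in a compact set $K\subset N$. Let $\psi$ satisfy \eqref{data} with a Dini modulus $\eps$. Then every classical solution of \eqref{DP} satisfies
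\[
|u(x)-u(x')|\le L\,d(x,x')\qquad(x,x'\in\bar\Omega),
\]
where $L$ depends only on $N,K,\alpha,\eps,M$ and $\sup|u|$. If $N=\R^n$, then $L$ depends only on $n,\alpha,\eps,M$ and the diameter of $\Omega$.
\end{theorem}

\begin{Rem}
To our knowledge this is new even for minimal graphs with smooth data over smooth domains of $\R^n$. For mean convex domains that are not convex, the classical estimate \cite{JS}, \cite[Chapter 14]{GT} depends on the curvature of $\p\Omega$. Estimates that do not involve the boundary were obtained by Simon \cite{S74} and Korevaar--Simon \cite{KS}, but these are H\"older estimates. Data below $C^2$ on regular domains were studied by Lieberman \cite{Lie}.

The theorem fails for every modulus that is not Dini (Appendix \ref{app}). Its conclusion cannot be raised to $C^1(\bar\Omega)$: on a ball with its equatorial disc removed, the solution with $\psi=0$ and $\alpha>0$ has a crease by Hopf's lemma.
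\end{Rem}

All three theorems rest on one barrier. The usual barrier $\psi+f(\operatorname{dist}(\cdot,\p\Omega))$ produces an error term containing the second fundamental form of $\p\Omega$ in the direction of $D\psi$, and mean convexity does not control this term. We measure the distance to $\p\Omega$ in a non-symmetric norm instead. It is chosen so that the gradient $q$ of the barrier lies, up to a small error, on the ellipsoid
\[
|q-D\psi|+\sqrt{1+|q|^2}=\delta^{-1}.
\]
For this choice the boundary enters only through its mean curvature. We carry out the computation by doubling variables, in the manner of Ishii and Lions \cite{IL}.

The other tools are known. The gradient estimates follow Korevaar \cite{Kor}. The approximation by $\M u=\alpha+\kappa u$ and its solution by Perron's method follow \cite{Z22}, which builds on Schoen--Yau \cite{SY} and Eichmair \cite{Eic}.

\subsection{Outline}
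Section \ref{sec:grad} contains the interior estimates. In Section \ref{sec:bar} we construct the barrier and prove Theorem \ref{thm:D}. Sections \ref{sec:ex} and \ref{sec:inf} prove Theorem \ref{thm:A}. In Section \ref{sec:cl} we prove Theorem \ref{thm:B} and Corollary \ref{cor:C}. Two examples are given in Appendix \ref{app}.

\section{Gradient estimates}\label{sec:grad}
Fix a compact set $K\supset\bar\Omega$. Choose $r_0\in(0,1]$ so that, for all $y\in K$, normal coordinates exist on $B_{3r_0}(y)$ and the balls $B_r(y)$, $r\le r_0$, are strictly convex. In these coordinates $g$, $g^{-1}$ and their derivatives are uniformly bounded on $B_{2r_0}(y)$. All constants may depend on $N$ and $K$.

Put $a^{ij}=g^{ij}-u^iu^j/\omega^2$ and $\LL f=a^{ij}f_{ij}$, with covariant derivatives. Then $\M u=\LL u$ and $a(X,X)\ge|X|^2/\omega^2$. We work with the equation
\begin{equation}\label{pen}
\M u=\beta+\kappa u,\qquad \beta\in\R,\quad\kappa\ge0 .
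\end{equation}
Its $C^2$ solutions are smooth, and the comparison principle and the strong maximum principle hold. A family of solutions that is locally bounded in $C^1$, with $\beta$ and $\kappa$ bounded, is precompact in $C^\infty_{loc}$. See \cite[Chapters 3, 6, 10, 13]{GT}.

\begin{lem}\label{lem:K}
Let $u$ solve \eqref{pen} on an open set on which $|\M u|\le A$ and $\mathrm{Ric}\ge-A$. Let $t=\pm u-f$ with $|Df|+|D^2f|\le A$, and let $c\in\{0,1\}$. There are $k,C\ge1$, depending only on $n$ and $A$, such that $\omega\le C$ at every positive local maximum of $(e^{kt}-c)\omega$.
\end{lem}

\begin{proof}
Differentiating \eqref{pen} in the direction $Du$ gives
$u^la^{ij}u_{ijl}=2a(D\omega,D\omega)+\kappa|Du|^2$.
Differentiating $\omega^2=1+|Du|^2$ twice and using the Ricci identity, we get
\[
\omega\LL\omega=2a(D\omega,D\omega)+\kappa|Du|^2+\mathrm{Ric}(Du,Du)+a^{ij}a^{lm}u_{il}u_{jm}.
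\]
Let $\eta=e^{kt}-c$. At a positive local maximum of $\eta\omega$ we have $D\eta=-\eta D\omega/\omega$. Hence
\[
0\ge\omega^{-1}\LL(\eta\omega)\ge\LL\eta-A\eta\ge e^{kt}\big(k^2a(Dt,Dt)-k(n+1)A-A\big).
\]
If $\omega>C(A)$, then $a(Dt,Dt)\ge|Dt|^2/\omega^2\ge1/2$. This is impossible for large $k$.
\end{proof}

\begin{cor}\label{cor:K}
Let $u$ solve \eqref{pen} on an open set $W\subset\Omega$, with $|\M u|\le A$.
\begin{enumerate}
\item If $\rho\le r_0$, $u\le m$ on $B_\rho(x)\subset\subset W$ and $u(x)\ge-m$, then $|Du(x)|\le C(m,\rho,A)$.
\item If $u\ge0$ and $\{u\le m+1\}$ is compact, then $|Du|\le C(m,A)$ on $\{u\le m\}$.
\end{enumerate}
\end{cor}

\begin{proof}
In (1) take $t=u+m+1-(2m+2)d(x,\cdot)^2/\rho^2$ on $B_\rho(x)$. In (2) take $t=m+1-u$. In both cases $\{t\ge0\}$ is compact, $t\le2m+1$, and $t\ge1$ at the points in question. Apply Lemma \ref{lem:K} with $c=1$ at a maximum point.
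\end{proof}

\section{A barrier for mean convex open sets}\label{sec:bar}
In this section we construct the barrier and derive the boundary estimates.

\subsection{Two algebraic lemmas}
We work in $\R^n$ with an inner product $g=\la\cdot,\cdot\ra$. For a unit vector $\nu$ and a vector $q$ put
\begin{equation}\label{k}
k(q,\nu)=\frac{q+\omega\nu}{\omega+q_\nu}=\nu+\frac{q'}{\omega+q_\nu},
\end{equation}
where $\omega=\sqrt{1+|q|^2}$, $q_\nu=\la q,\nu\ra$ and $q'=q-q_\nu\nu$.

\begin{lem}\label{lem:frame}
Let $\eta_1,\dots,\eta_{n-1}$ be an orthonormal basis of $\nu^\perp$ and let $k=k(q,\nu)$. Put $\xi_i=\eta_i-\la q,\eta_i\ra k/\omega$ for $i<n$, and $\xi_n=k/\omega$. Then
\[
\sum_{i=1}^n\xi_i\otimes\xi_i=I-\frac{q\otimes q}{\omega^2}.
\]
\end{lem}

\begin{proof}
The sum equals
\[
I-\nu\otimes\nu-\frac{q'\otimes k+k\otimes q'}{\omega}+\frac{1+|q'|^2}{\omega^2}\,k\otimes k .
\]
Insert \eqref{k} and use $1+|q'|^2=(\omega-q_\nu)(\omega+q_\nu)$. The coefficients of $\nu\otimes\nu$, of $\nu\otimes q'+q'\otimes\nu$ and of $q'\otimes q'$ become $-q_\nu^2/\omega^2$, $-q_\nu/\omega^2$ and $-1/\omega^2$.
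\end{proof}

So the coefficient matrix of $\M$ has a frame which differs from $(\eta_1,\dots,\eta_{n-1},0)$ only by multiples of the single vector $k$. We now find a norm whose Hessian annihilates this vector.

\begin{lem}\label{lem:norm}
Let $b\in\R^n$ and $\delta\ge0$ satisfy $\delta^2(1+|b|^2)\le\frac12$, and put $\gamma=\frac12(1-\delta^2(1+|b|^2))$. For $e\ne0$ the equation
\begin{equation}\label{F}
|\gamma e-\delta Fb|=F
\end{equation}
has a unique positive root $F=F(\delta,g,b;e)$. It is smooth in all arguments, including at $\delta=0$, and positively homogeneous of degree one in $e$. If $\delta>0$, its gradient in $e$ is $\delta p\nu$, where $|\nu|=1$ and $\frac18\le\delta p<1$. Moreover $k(b+p\nu,\nu)$ is parallel to $e$.
\end{lem}

\begin{proof}
Squaring \eqref{F} gives $(1-\delta^2|b|^2)F^2+2\gamma\delta\la b,e\ra F-\gamma^2|e|^2=0$. This equation has exactly one positive root, and the root is simple. Let $\nu=(\gamma e-\delta Fb)/F$. Differentiating \eqref{F} shows that the gradient is $\delta p\nu$ with
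\[
\delta p=\frac{\gamma}{1+\delta\la b,\nu\ra}.
\]
The bounds on $\delta p$ follow from $\frac14\le\gamma<1-\delta|b|$. The formula for $p$ is equivalent to $1+|b+p\nu|^2=(\delta^{-1}-p)^2$. Thus for $q=b+p\nu$ we have $\omega=\delta^{-1}-p$, and $q+\omega\nu=b+\delta^{-1}\nu=\gamma e/(\delta F)$.
\end{proof}

\subsection{The barrier}
Averaging $\eps(st)$ over $s\in[1,2]$ against a smooth bump function gives a modulus between $\eps$ and $2\eps$. So we may assume that
\begin{equation}\label{regmod}
\eps\in C^\infty(0,\infty),\qquad t^j|\eps^{(j)}(t)|\le C\eps(t)\quad(j\le3).
\end{equation}
After adding $t$ to $\eps$, we may also assume that the nonincreasing function $\sigma(t)=\eps(t)/t$ satisfies $\sigma\ge1$.

\begin{pro}\label{pro:bar}
Let $\Omega$ be mean convex, let $\eps$ be a Dini modulus as above, and let $r\le r_0$ and $M,m\ge1$. In normal coordinates centered at a point of $\p\Omega$, let
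\[
\vp(x)=\ell(x)+M|x|\eps(|x|),
\]
where $\ell$ is affine and $|\p\ell|\le M$. Then there is $w\in C(\bar B_r)$ with
\[
\vp(x)\le w(x)\le\vp(0)+C_0|x|,\qquad C_0=C_0(\eps,M,m,r),
\]
which has the following property. Suppose that $W\subset\Omega\cap B_r$ is open, that $u\in C^2(W)\cap C(\bar W)$, and that
\[
\M u\ge-m\ \text{ in }W,\qquad u\le\vp+m\ \text{ in }W,\qquad u\le w\ \text{ on }\p W .
\]
Then $u\le w$ in $W$.
\end{pro}

\begin{proof}
We use a large parameter $\mu$. The constants $c,C>0$ and those in $O(\cdot)$ may depend on $\eps,M,m$, but not on $\mu$ or $\Omega$. The symbol $\p$ denotes coordinate derivatives.

\emph{Step 1: the construction.} For $z=(x,h)\in\bar B_{2r}\times[0,m]$ let
\[
\Phi(x,h)=\ell(x)+h+M|z|\eps(|z|).
\]
Then $\Phi(\cdot,0)=\vp$. For $h>0$ let $\lambda=\Phi_h$, and let $b$ be the $g$-gradient of $\Phi(\cdot,h)$. Since $\sigma$ is nonincreasing,
\begin{equation}\label{Phi}
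\lambda\ge1,\qquad|\p\Phi|\le C,\qquad|\p^2\Phi|\le C\sigma(h),\qquad|\p^3\Phi|\le C\sigma(h)/h .
\end{equation}
Define
\[
\delta(h)=\mu^{-2}\exp\Big(-\mu\int_h^m\sigma\Big),\qquad E(h)=\int_0^h\delta .
\]
The Dini condition says that $\delta(0)>0$. From $\delta'=\mu\sigma\delta$ and the monotonicity of $\delta$ and $\sigma$ we get
\begin{equation}\label{E}
E\le h\delta,\qquad\mu\sigma E\le\delta .
\end{equation}
Since $\delta\le\mu^{-2}$, Lemma \ref{lem:norm} applies for large $\mu$. We put
\[
R(z,e)=\lambda(z)^{-1}F\big(\delta(h),g(x),b(z);e\big).
\]
Note that $\mu^2\delta\le1$ and $1\le\sigma(h)\le C/h$. With \eqref{Phi} this shows that the first derivatives of $\delta,g,b,\lambda$ in $z$ are $O(\sigma)$ and that their second derivatives are $O(\sigma/h)$. By homogeneity,
\begin{equation}\label{R}
\begin{gathered}
c|e|\le R\le C|e|,\qquad|R_e|\le C,\qquad|R_{ee}|\le C/|e|,\qquad R_{ee}\,e=0,\\
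|R_z|\le C\sigma|e|,\qquad|R_{ze}|\le C\sigma,\qquad|R_{zz}|\le C\sigma|e|/h .
\end{gathered}
\end{equation}
By \eqref{E} and \eqref{R}, $\p_h\log(E/R)\ge(\mu-C)\sigma>0$. Therefore
\[
V(x,y)=\sup\{h\in(0,m]:E(h)\le R(x,h,x-y)\},\qquad V(x,x)=0,
\]
is continuous and is positive for $x\ne y$. It satisfies $\delta(0)V\le E(V)\le C|x-y|$. Set
\[
v(x)=\min\{V(x,y):y\in\bar B_{2r}\setminus\Omega\},\qquad w(x)=\Phi(x,v(x)).
\]
Then $w\ge\vp+v$. The choice $y=0$ gives the upper bound for $w$.

Suppose that $u$ is as in the statement and that $u-w$ has a positive maximum at $x\in W$. Let $h=v(x)$. Since $\vp+v\le w<u\le\vp+m$ at $x$, we have $0<h<m$. Subtract a constant from $u$ so that it touches $w$ from below at $x$. We shall prove that $\M u(x)<-m$ if $\mu$ is large, which is a contradiction.

\emph{Step 2: first derivatives.} Near $x$ write $u=\Phi(\cdot,\chi)$. Then $\chi$ is $C^2$, $\chi\le v$ and $\chi(x)=h$. Choose $y\notin\Omega$ with $V(x,y)=h$, and let $e=x-y$. The function
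\[
\Psi(x',y')=E(\chi(x'))-R(x',\chi(x'),x'-y')
\]
vanishes at $(x,y)$. It is nonpositive for $x'$ near $x$ and $y'\in\bar B_{2r}\setminus\Omega$. From now on all quantities are evaluated at $(x,h,e)$. Lengths, gradients and orthogonality refer to the constant inner product $g(x)$ unless we say otherwise. Since $E=R$, \eqref{E} gives
\begin{equation}\label{e}
|e|\le Ch\delta,\qquad s:=\sigma|e|/\delta\le C/\mu .
\end{equation}
In particular $y$ is an interior point of $B_{2r}$ for large $\mu$.

By Lemma \ref{lem:norm}, $\p_{y'}\Psi=R_e=\delta p\nu/\lambda\ne0$. Hence $y\in\p\Omega$. The condition $\p_{x'}\Psi=0$ reads
\begin{equation}\label{first}
(\delta-R_h)D\chi=R_e+R_x .
\end{equation}
Here $|R_z|\le Cs\delta$. Let $q=Du(x)=b+\lambda D\chi$ and $q_0=b+p\nu$. By \eqref{first}, the component of $q-q_0$ along $\nu$ is $O(s/\delta)$, and its component in $\nu^\perp$ is $O(s)$. So for large $\mu$ the numbers $q_\nu$, $\omega$ and $|D\chi|$ lie between $c/\delta$ and $C/\delta$, while $|q'|\le C$. Now \eqref{k} gives
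\begin{equation}\label{kk}
|k(q,\nu)-k(q_0,\nu)|\le Cs\delta=C\sigma|e| .
\end{equation}

Take $\eta_i$ and $\xi_i$ as in Lemma \ref{lem:frame} for the pair $(q,\nu)$. By the Gram--Schmidt process, the hyperplane $\nu^\perp$ has a $g(y)$-orthonormal basis $\tilde\eta_1,\dots,\tilde\eta_{n-1}$ with $|\tilde\eta_i-\eta_i|\le C|e|$. Put $\tilde\eta_n=0$ and $d_i=\xi_i-\tilde\eta_i$. Recall that $k(q_0,\nu)$ is parallel to $e$. From \eqref{e} and \eqref{kk} we obtain
\begin{equation}\label{d}
|d_i|\le C\delta,\qquad\operatorname{dist}(d_i,\R e)\le C\sigma|e|\qquad(1\le i\le n).
\end{equation}
Let $s_i=\la D\chi,\xi_i\ra=\la D\chi,\tilde\eta_i\ra+\la D\chi,d_i\ra$. Then
\begin{equation}\label{s}
|s_i|\le C,\qquad\sum_is_i^2=a(D\chi,D\chi)\ge|D\chi|^2/\omega^2\ge c .
\end{equation}

\emph{Step 3: second derivatives.} Let $\Psi_i$ be the second coordinate derivative of $\Psi$ at $(x,y)$ in the direction $(\xi_i,\tilde\eta_i)$. Since $\Psi(\cdot,y)$ has a local maximum at $x$, we have $\Psi_n\le0$. Choose a linear map $T$ with $T\tilde\eta_i=\xi_i$ for $i<n$. The function $f(y')=\Psi(x+T(y'-y),y')$ is admissible in Definition \ref{def:mc}, and $df(y)=R_e$ has kernel $\nu^\perp$. With $\Gamma$ denoting the Christoffel symbols, mean convexity therefore gives
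\begin{equation}\label{second}
\sum_{i=1}^n\Psi_i\le\sum_{i=1}^nR_e\cdot\Gamma_y(\tilde\eta_i,\tilde\eta_i).
\end{equation}
On the other hand, with the bounded vectors $Z_i=(\xi_i,s_i)$,
\[
\begin{split}
\Psi_i={}&(\delta-R_h)\,\p^2\chi(\xi_i,\xi_i)+\mu\sigma\delta s_i^2\\
&-R_{zz}(Z_i,Z_i)-2R_{ze}(Z_i,d_i)-R_{ee}(d_i,d_i).
\end{split}
\]
By \eqref{R} and \eqref{d}, the last three terms are $O(\sigma|e|/h)$, $O(\sigma\delta)$ and $O(\sigma^2|e|)$. The third bound uses $R_{ee}\,e=0$. By \eqref{e}, all three are $O(\sigma\delta)$. Lemma \ref{lem:frame} and \eqref{first} give
\[
(\delta-R_h)\sum_i\p^2\chi(\xi_i,\xi_i)=(\delta-R_h)\LL\chi+\sum_i(R_e+R_x)\cdot\Gamma_x(\xi_i,\xi_i).
\]
The last sum differs from the right side of \eqref{second} by $O(|e|+\sum|d_i|+|R_x|)=O(\delta)$. Using \eqref{s} we conclude that
\[
(\delta-R_h)\LL\chi\le(C-c\mu)\sigma\delta .
\]
Finally $\delta/2\le\delta-R_h\le2\delta$, and by \eqref{Phi}
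\[
\M u=\lambda\LL\chi+\sum_i\p^2\Phi(Z_i,Z_i)-\sum_i\Phi_x\cdot\Gamma_x(\xi_i,\xi_i)=\lambda\LL\chi+O(\sigma).
\]
Hence $\M u(x)\le(C-c\mu)\sigma<-m$ once $\mu=\mu(\eps,M,m,r)$ is large.
\end{proof}

\begin{cor}\label{cor:bd}
Let $\Omega$ be mean convex, $y\in\p\Omega$ and $r\le r_0$. Suppose that $u\in C^2(\Omega)\cap C(\bar\Omega)$, that $u=\psi$ on $\p\Omega$, and that $|u|+|\M u|\le m$ in $\Omega\cap B_r(y)$. Then for every $\theta>0$
\[
|u(x)-\psi(y)|\le\theta+C(\theta,\psi,m,r)\,d(x,y)\qquad\text{in }\Omega\cap B_r(y).
\]
If $\psi$ satisfies \eqref{data} with a Dini modulus, this holds with $\theta=0$ and $C=C(\eps,M,m,r)$.
\end{cor}

\begin{proof}
In the first case take $\vp=\psi(y)+\theta+M'|x|^2$. In the second take $\vp=\ell+M'|x|\eps(|x|)$, where $\ell$ is the first order Taylor polynomial of $\psi$ at $y$. Choose $M'$ so large that $\vp\ge\psi$ on $\p\Omega\cap\bar B_r$ and $\vp\ge m$ on $\p B_r$. Apply Proposition \ref{pro:bar}, with a larger $m$, on $W=\Omega\cap B_r$. Then do the same for $-u$.
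\end{proof}

\subsection{The proof of Theorem \ref{thm:D}}
By Corollary \ref{cor:bd} and the bound on $|u|$,
\begin{equation}\label{bdLip}
|u(x)-u(y)|\le Cd(x,y)\qquad(x\in\bar\Omega,\ y\in\p\Omega).
\end{equation}
Let $x\in\Omega$ and $\rho=\frac12\min\{r_0,d(x,\p\Omega)\}$. The oscillation of $u$ on $B_\rho(x)$ is at most $C\rho$. So $\tilde u=(u-u(x))/\rho$ is uniformly bounded and solves $\M\tilde u=\rho\alpha$ on the unit ball of the metric $\rho^{-2}g$. These metrics have uniformly bounded geometry on that ball. The proof of Corollary \ref{cor:K}(1) therefore gives $|Du(x)|\le C$.

Join two points of $\bar\Omega$ by a minimizing geodesic of $N$. If it lies in $\Omega$, integrate the gradient bound. Otherwise it meets $\p\Omega$, and we apply \eqref{bdLip} twice.

In $\R^n$ fix $x_0\in\Omega$. Since $\M(\frac\alpha2|x-x_0|^2)\ge(n-1)\alpha\ge\alpha$, comparison gives
\[
\min_{\p\Omega}\psi-\tfrac\alpha2(\operatorname{diam}\Omega)^2\le u\le\max_{\p\Omega}\psi .
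\]
After subtracting a constant from $u$, this proves the last assertion.\qed

\section{Existence of maximal solutions}\label{sec:ex}
In this section and the next, $\Omega$ is mean convex.

\subsection{An auxiliary problem}
\begin{pro}\label{pro:pen}
For $\kappa>0$ and $\psi\in C(\p\Omega)$ there is a unique $u_\kappa\in C^\infty(\Omega)\cap C(\bar\Omega)$ with $\M u_\kappa=\alpha+\kappa u_\kappa$ in $\Omega$ and $u_\kappa=\psi$ on $\p\Omega$.
\end{pro}

\begin{proof}
Uniqueness follows from comparison. Fix $c\ge\max\{\sup|\psi|,\alpha/\kappa\}$. The constants $c$ and $-c$ are a supersolution and a subsolution of the equation.

First consider a ball of radius at most $r_0$ with smooth data. For $s\in[0,1]$, solutions of $\M u=s\alpha+\kappa u$ with data $s\psi$ satisfy $|u|\le c$. Corollary \ref{cor:bd} bounds their gradients on the boundary. Lemma \ref{lem:K}, applied to $e^{ku}\omega$, then bounds the gradients everywhere. Bounds in $C^{2,\gamma}$ follow from \cite[Theorem 13.7]{GT} and Schauder theory. The linearized operator is invertible, so the continuity method gives a solution. Continuous data on balls are handled by uniform approximation, comparison and Corollary \ref{cor:K}(1).

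For general $\Omega$ we use Perron's method. Extend $\psi$ continuously to $N$ with $|\psi|\le c$. Call $v\in C(\Omega)$ with $|v|\le c$ a \emph{subfunction} if the following holds: for each open $W\subset\subset\Omega$ and each solution $\zeta\in C^2(W)\cap C(\bar W)$ with $|\zeta|\le c$, the inequality $v\le\zeta$ on $\p W$ implies $v\le\zeta$ in $W$. Define superfunctions by reversing these two inequalities. The maximum of two subfunctions is a subfunction. By comparison, so is the lift of a subfunction, obtained by replacing it in a small ball by the solution with the same boundary values.

Given $y\in\p\Omega$ and $\theta>0$, let $\vp=\psi(y)+\theta+M|x|^2$ in normal coordinates at $y$. Take $M$ so large that $\vp\ge\psi$ on $\bar B_{r_0}$ and $\vp>c$ on $\p B_{r_0}$. Let $w$ be given by Proposition \ref{pro:bar} with $m=1+2c+\alpha+\kappa c$. Put $w^+_{y,\theta}=\min\{w,c\}$ in $B_{r_0}$ and $w^+_{y,\theta}=c$ elsewhere. Proposition \ref{pro:bar}, applied on $W\cap B_{r_0}$, shows that $w^+_{y,\theta}$ is a superfunction. It lies above $\psi$ and is at most $\psi(y)+\theta$ at $y$. Changing signs, we obtain subfunctions $w^-_{y,\theta}\le\psi$ that are at least $\psi(y)-\theta$ at $y$.

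Let $\mathcal S$ be the set of subfunctions lying below all the $w^+_{y,\theta}$. It contains all the $w^-_{y,\theta}$ and is closed under maxima and lifts. Bounded solutions are locally precompact by Corollary \ref{cor:K}(1), and the strong maximum principle holds. So Perron's argument \cite[Sections 2.8 and 6.3]{GT} shows that $u_\kappa=\sup\mathcal S$ is a smooth solution. The inequalities $w^-_{y,\theta}\le u_\kappa\le w^+_{y,\theta}$ give the boundary values.
\end{proof}

\subsection{The limit}\label{sub:lim}
We now prove Theorem \ref{thm:A} except for (2) and (3). After adding a constant we may assume that $\psi\le0$. By comparison,
\begin{equation}\label{bounds}
\min\{\min\psi,-\alpha/\kappa\}\le u_\kappa\le0 .
\end{equation}
So $\M u_\kappa$ is bounded uniformly for $\kappa\le1$. Moreover $u_\kappa$ is a supersolution of the equation with any smaller parameter. Hence $u_\kappa$ decreases to a function $u$ as $\kappa\downarrow0$.

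By Corollary \ref{cor:K}(1), for each $m$ the functions $\max\{u_\kappa,-m\}$ are locally uniformly Lipschitz in $\Omega$. Thus $u:\Omega\to[-\infty,0]$ is continuous. On $\{u>-\infty\}$ the convergence is locally smooth, and $\M u=\alpha$ there. Since $u\le u_\kappa$, the function $u$ is a subsolution of \eqref{DP}.

Let $v$ be any subsolution. Then $v\le0$ by the maximum principle. At a positive maximum of $v-u_\kappa$ we would have $u_\kappa<0$ and $\alpha\le\M v\le\M u_\kappa=\alpha+\kappa u_\kappa$, which is absurd. So $v\le u$, and $u$ is the largest subsolution.

It follows that the maximal solutions with data $\psi$ and $0$ satisfy $u^0-\sup|\psi|\le u^\psi\le u^0+\sup|\psi|$. Hence $P$ and $Z$ do not depend on $\psi$. If $y\in\p\Omega\setminus Z$, the functions $u_\kappa\ge u$ are uniformly bounded near $y$. Corollary \ref{cor:bd} applies to them with constants independent of $\kappa$. This proves (1).

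\section{The infinite values of maximal solutions}\label{sec:inf}
In this section we describe $Z$ and $P$ by taking limits of graphs.

\subsection{Limits of stable hypersurfaces}
We quote two theorems about an $(n+1)$-dimensional manifold $X$.

\begin{theorem}[Schoen--Simon \cite{SS}]\label{thm:SS}
Let $g_j$ be metrics on $X$ that converge locally smoothly to a metric. Let $S_j$ be properly embedded two-sided stable minimal hypersurfaces of $(X,g_j)$ with locally uniformly bounded area. Then a subsequence converges, as varifolds and locally in Hausdorff distance, to a stationary integral varifold with support $S$. The set $S$ is a smooth embedded hypersurface outside a closed set $\sing S$ of dimension at most $n-7$, which is empty if $n<7$. Near each point of $\reg S=S\setminus\sing S$ the convergence is smooth, with finitely many sheets.
\end{theorem}

\begin{theorem}[Ilmanen \cite{I96}]\label{thm:Il}
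If the supports of two stationary integral $n$-varifolds in $X$ meet in a set of $H^{n-2}$-measure zero, then they are disjoint.
\end{theorem}

By the monotonicity formula and a cut-off near $\sing S$, the closure of any union of components of $\reg S$ supports a stationary integral varifold.

Let $Q_{\beta,\kappa}$ be $N\times\R$ with the metric $e^{(2\beta t+\kappa t^2)/n}(g+dt^2)$, and let $Q_\beta=Q_{\beta,0}$. We shall use the following three facts.

\emph{Stability.} Equation \eqref{pen} says that the graph of $u$ is minimal in $Q_{\beta,\kappa}$. For $c>0$ the translates $u+c$ are supersolutions. So the normal component of $\p_t$ is a positive supersolution of the Jacobi equation, and the graph is stable.

\emph{Area.} Suppose that $u$ is defined on an open subset of $\Omega$, that $|\M u|\le A$, and that $\{u\le t\}$ is compact. Multiply $\dv(Du/\omega)=\M u/\omega$ by $\min\{(t-u)^+,1\}$ and integrate. Since $\omega\le1+|Du|^2/\omega$, we get
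\begin{equation}\label{area}
\int_{\{t-1<u<t\}}\omega\le(1+A)\vol(\Omega).
\end{equation}

\emph{Cylinders.} Let $S$ be a limit as in Theorem \ref{thm:SS} in $N\times I\subset Q_\beta$, where $I$ is an open interval. Suppose that the closure of a union of components of $\reg S$ is $\Sigma\times I$, with $\Sigma$ compact and nonempty. Then $\Sigma$ is a closed minimal hypersurface. Indeed $\sing\Sigma\times I\subset\sing S$, so $\sing\Sigma$ has dimension at most $n-8$ and is empty for $n\le7$. A vertical hypersurface is minimal in $Q_\beta$ exactly when its base is minimal in $N$. Stationarity of $\Sigma$ follows by the cut-off mentioned above.

\begin{lem}\label{lem:end}
Let $\M U=\beta$ on an open set $D\subset\Omega$. Suppose that $U$ extends to a continuous map $\bar D\to[-\infty,\infty]$ whose values on $\p D$ lie in $\{0,\pm\infty\}$. Suppose also that $U$ satisfies \eqref{area} for large $|t|$. Then each of the sets $\Sigma_\pm=\{U=\pm\infty\}$ is empty or a closed minimal hypersurface.
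\end{lem}

\begin{proof}
We treat $\Sigma_+$; the other case is symmetric. In any bounded slab of $Q_\beta$, the graphs of $U-j$ satisfy the hypotheses of Theorem \ref{thm:SS} for large $j$. Their limit lies in $\Sigma_+\times\R$ by continuity of $U$.

Conversely, let $y\in\Sigma_+$ and let $x\in D$ be close to $y$. The short geodesic from $x$ to $y$ first leaves $D$ at a point of $\Sigma_+$. Before that point $U$ takes every value above $U(x)$. Hence the limit is all of $\Sigma_+\times\R$, and the fact about cylinders applies.
\end{proof}

\subsection{The proof of Theorem \ref{thm:A}}
It remains to prove (2) and (3). We may take $\psi=0$.

\emph{Conclusion (2).} The graphs of $u_\kappa$ are properly embedded in $X=N\times(-\infty,0)$. They are stable and satisfy \eqref{area} for $t<0$. Let $S\subset\bar\Omega\times(-\infty,0)$ be a limit as $\kappa\to0$, given by Theorem \ref{thm:SS}. By Section \ref{sub:lim}, the part of $S$ above $\Omega$ is the graph of $u$ in $X$.

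Write $\reg S=S^0\cup S^+$, where $S^0$ is the set on which $\p_t$ is tangent and $S^+$ is the rest. Vertical translations are homotheties of $Q_\alpha$, so the normal component of $\p_t$ is a Jacobi field. Locally it does not change sign, because $\reg S$ is a smooth limit of graphs. By the strong maximum principle, $S^0$ and $S^+$ are unions of components of $\reg S$.

If $(x,t)\in S^+$, the nearby sheets of the approximating graphs project onto a neighborhood of $x$. So $x\in\Omega$. Therefore $S^+$ is exactly the graph of $u$ in $X$, and $S^0$ lies above $\p\Omega$.

The closure $\overline{S^+}$ in $X$ meets each vertical line at most once. Indeed, let $c>0$. The graphs of $u$ and $u-c$ are disjoint. So in $N\times(-\infty,-c)$ the set $\overline{S^+}$ and its translate by $-c$ can meet only in a set of dimension at most $n-7$. By Theorem \ref{thm:Il} they are disjoint.

Next, $S^0$ is locally the product of a hypersurface of $N$ and an interval, while the projection of $\sing S$ to $N$ has dimension at most $n-7$. So the points of $S^0$ whose vertical line in $X$ misses $\sing S$ are dense in $S^0$. Such a line meets $S^0$ in a relatively open and closed set, and hence lies in $S^0$. It follows that $\overline{S^0}=\Sigma\times(-\infty,0)$ for a compact set $\Sigma\subset\p\Omega$. This set is empty or a closed minimal hypersurface.

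We claim that $Z=\Sigma$. The inclusion $\Sigma\subset Z$ follows from $u\le u_\kappa$. Conversely, let $y\in Z$ and $t<0$. Arbitrarily close to $y$ there is a point $x\in\Omega$ with $u_\kappa(x)<t$ for all small $\kappa$. On the short geodesic from $x$ to $y$, the function $u_\kappa$ takes the value $t$ before the geodesic leaves $\Omega$. Thus $\{y\}\times(-\infty,0)\subset S=\overline{S^0}\cup\overline{S^+}$. At most one point of this ray belongs to $\overline{S^+}$. So $y\in\Sigma$.

\emph{Conclusion (3).} If $Z$ is empty, then by (1) the function $u$ is continuous from $\bar\Omega$ to $[-\infty,0]$ and vanishes on $\p\Omega$. So $P$ is a compact subset of $\Omega$. The bound \eqref{area} passes from $u_\kappa$ to $u$. Apply Lemma \ref{lem:end} with $D=\Omega\setminus P$, for which $\Sigma_-=\p P$. Since $N$ is connected, $\p P$ is empty only if $P$ is empty.\qed

\section{Classical solutions}\label{sec:cl}
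In this section $\Omega$ is again arbitrary.

\subsection{Bowls}
\begin{lem}\label{lem:bowl}
Let $\M U_j=\beta_j+\kappa_jU_j$ on open sets $D_j\subset\Omega$, where $\beta_j\to\beta$, $0\le\kappa_j\to0$, $|\M U_j|\le A$ and $\min U_j=0$. Suppose that for each $m$ the set $\{U_j\le m\}$ is compact for large $j$. Then $\Omega$ contains a bowl of speed $\beta$.
\end{lem}

\begin{proof}
Put $U_j=+\infty$ outside $D_j$. By Corollary \ref{cor:K}(2), for each $m$ the functions $\min\{U_j,m\}$ are uniformly Lipschitz on $N$ for large $j$. Along a diagonal subsequence they converge uniformly to $\min\{U,m\}$, where $U:N\to[0,\infty]$ is continuous. We have $\min U=0$, and $U=\infty$ outside $\Omega$. On $D=\{U<\infty\}$ the convergence is locally smooth. So $U|_D$ is a bowl of speed $\beta$.
\end{proof}

A bowl attains its minimum, so its speed is positive by the strong maximum principle. If $\alpha_*(\Omega)<\infty$, Lemma \ref{lem:bowl} shows that there is a bowl of speed $\alpha_*(\Omega)$. In particular $\alpha_*(\Omega)>0$ in all cases.

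\subsection{Necessity of mean convexity}
The first half of the next proof is the classical argument of \cite{JS}; see \cite[Section 14.4]{GT}. The classical argument then uses a global radial barrier, which a manifold need not have. We use instead that a point is removable.

\begin{pro}\label{pro:nec}
If for some $\alpha\ge0$ problem \eqref{DP} is classically solvable for all continuous data, then $\Omega$ is mean convex.
\end{pro}

\begin{proof}
Suppose that Definition \ref{def:mc} fails at $y$ for a function $f$ with $f(y)=0$. In normal coordinates, replace $f$ by its second order Taylor polynomial minus a small multiple of $|x|^2$. Then for some small ball $B$ centered at $y$,
\[
\{f\ge0\}\cap\bar B\subset\Omega\cup\{y\},\qquad|Df|\ge c,\qquad\Delta f-D^2f(\nu,\nu)\ge c\quad\text{on }\bar B,
\]
where $\nu=Df/|Df|$ and $c>0$. The set $G=\{f\ge0\}\cap\p B$ is compact in $\Omega$.

For small $s>0$ let $\zeta=-\lambda\sqrt{f-s}$. On $\{f>s\}\cap B$ we compute
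\[
\M\zeta\le\frac{\lambda}{2\sqrt{f-s}}\Big(-c+\frac{C}{\lambda^2}\Big).
\]
Fix $\lambda$, independent of $s$, so that this is negative. Let $u$ be a classical solution, and consider the maximum of $u-\zeta$ on $\{f\ge s\}\cap\bar B$. It is not attained in $\{f>s\}\cap B$, since $\M u\ge0$. It is not attained in $\{f=s\}\cap B$, since $\zeta$ has infinite slope there. So it is attained on $G$. Letting $s\to0$, we obtain
\begin{equation}\label{obst}
u(y)\le\max_Gu+C_1,
\end{equation}
with $C_1$ independent of $u$.

Let $u_0$ be the solution with zero data, so that $u_0\le0$. Choose a decreasing sequence of continuous data $\psi_j\ge0$, supported in $B_{1/j}(y)$, with $\psi_j(y)=C_1+1$. The corresponding solutions decrease. By Corollary \ref{cor:K}(1) they converge locally smoothly to a bounded solution $v_1\ge u_0$. This solution tends to $0$ at every point of $\p\Omega\setminus\{y\}$. By \eqref{obst}, $\max_Gv_1\ge1$. We reach a contradiction by showing that $v_1\le v_2:=u_0+\frac12$.

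Put $\omega_i=\sqrt{1+|Dv_i|^2}$, $\nu_i=(Dv_i,1)/\omega_i$ and $c_i=e^{\alpha v_i}\omega_i$. The equation says that $\int\la\nu_i,(D\phi,\alpha\phi)\ra=0$ for all Lipschitz $\phi$ with compact support in $\Omega$. Let
\[
z=\Big(\int_{v_2}^{v_1}e^{\alpha t}\,dt\Big)^+ .
\]
This function is bounded and vanishes near $\p\Omega\setminus\{y\}$. On $\{z>0\}$ we have $(Dz,\alpha z)=c_1\nu_1-c_2\nu_2$. Let $\chi\ge0$ be a cut-off function vanishing near $y$. Taking $\phi=\chi z$ in both equations and subtracting, we get
\[
\int_{\{z>0\}}\chi\,(c_1+c_2)\big(1-\la\nu_1,\nu_2\ra\big)\le2\sup z\int|D\chi| .
\]
Since $n\ge2$, we may let $\chi\to1$ with $\int|D\chi|\to0$. So $Dv_1=Dv_2$ on $\{z>0\}$, and $(v_1-v_2)^+$ is constant on each component of $\Omega$. Every component has a boundary point other than $y$, for otherwise it would be the whole of the connected set $N\setminus\{y\}$. Hence $(v_1-v_2)^+=0$.
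\end{proof}

\subsection{The proof of Theorem \ref{thm:B}}
We have seen that $\alpha_*=\alpha_*(\Omega)>0$. Uniqueness follows from comparison, and mean convexity is necessary by Proposition \ref{pro:nec}.

Let $\alpha\ge\alpha_*$, and let $U:D\to\R$ be a bowl of speed $\alpha_*$. If $u$ were a bounded solution on $\Omega$, then $u-U$ would attain its maximum in $D$. By the strong maximum principle it would be constant on a component of $D$. This is impossible, because $U$ is unbounded on every component.

Finally let $\Omega$ be mean convex and $\alpha<\alpha_*$. Consider the functions $u_\kappa$ with zero data. By \eqref{bounds}, $0\le\alpha+\kappa u_\kappa\le\alpha$. Suppose that $\min u_\kappa\to-\infty$ as $\kappa\to0$. Then Lemma \ref{lem:bowl} applies to a subsequence of $u_\kappa-\min u_\kappa$ and gives a bowl of speed at most $\alpha$. This contradicts $\alpha<\alpha_*$. So the maximal solution is bounded, and $P=Z=\emptyset$. By Theorem \ref{thm:A} the maximal solution is classical for every $\psi$.\qed

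\subsection{The proof of Corollary \ref{cor:C}}
A bowl $U:D\to\R$ satisfies \eqref{area}. So $\p D$ is a closed minimal hypersurface by Lemma \ref{lem:end}. The hypothesis therefore gives $\alpha_*(\Omega)=\infty$, and Theorem \ref{thm:B} applies.

Conversely, let $n\le7$, and let $D\subset\Omega$ be an open set whose boundary is a closed minimal hypersurface. The distance $\rho$ to $\p D$ is smooth in $D$ near $\p D$, and $|\Delta\rho|\le C\rho$ there. Choose $\zeta\in C^\infty(D)$ with $\zeta=-\log\rho$ near $\p D$. There
\[
\M\zeta=\frac1{1+\rho^2}-\frac{\Delta\rho}{\rho},
\]
so $\M\zeta$ is bounded on $D$. If $u$ is a classical solution of \eqref{DP}, then $u-\zeta$ has a maximum in $D$. Hence $\alpha\le\sup\M\zeta$, and there is no classical solution for large $\alpha$. The counterexample for $n\ge8$ is Proposition \ref{pro:ex}.\qed

\appendix
\section{Two examples}\label{app}
The first example shows that the Dini condition in Theorem \ref{thm:D} is optimal.

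\begin{pro}
Let $\eps$ be a modulus that is not Dini, and let $\Omega=B_1^+=\{|x|<1,\ x_n>0\}\subset\R^n$. There is a function $\psi$ satisfying \eqref{data} for which the solution of \eqref{DP} with $\alpha=0$ is not Lipschitz.
\end{pro}

\begin{proof}
We may assume \eqref{regmod}. Let $\psi=|x|\eps(|x|)$, cut off outside $B_2$. It satisfies \eqref{data} for some $M$. The solution satisfies $u\ge0$ and $u(0)=0$. Suppose that $u$ is Lipschitz. Then $\LL$ is uniformly elliptic, and $\LL u=\LL x_n=0$.

Let $\rho_j=4^{-j}$ and $c_j=\inf_{B^+_{\rho_j}}u/x_n$. The function $u-c_jx_n$ is a nonnegative solution of $\LL v=0$ in $B^+_{\rho_j}$. It is at least $\rho_j\eps(\rho_j)/4$ on $\{x_n=0,\ \rho_j/2\le|x|\le\rho_j\}$. Harnack's inequality and Hopf's barrier give $u-c_jx_n\ge c\,\eps(\rho_j)x_n$ in $B^+_{\rho_{j+1}}$, with $c>0$ independent of $j$. So $c_{j+1}\ge c_j+c\,\eps(\rho_j)$. Since $\sum\eps(\rho_j)=\infty$, we get $c_j\to\infty$. This contradicts the Lipschitz bound along the $x_n$-axis.
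\end{proof}

The second example should be compared with the hemisphere in \cite{Z19}.

\begin{pro}\label{pro:ex}
For each $n\ge8$ there is a mean convex open set $\Omega$ in the round sphere $S^n$ such that $\p\Omega$ is a closed minimal hypersurface and $\alpha_*(\Omega)=\infty$.
\end{pro}

\begin{proof}
Let $F$ be Cartan's isoparametric cubic on $\R^8$ \cite{Car}. It is harmonic, and $|DF|^2=9|x|^4$. The cone $\mathcal C=\{F=0\}$ has a smooth connected link, and its second fundamental form satisfies $|A|^2=12|x|^{-2}$. Since $12$ exceeds the Hardy constant $25/4$ of a $7$-dimensional cone, $\mathcal C$ is unstable. So is its product with any Euclidean space.

On $S^n\subset\R^8\times\R^{n-7}$ put $f(x,x')=F(x)$, $\rho=|x|$ and $\Omega=\{f>0\}$. Then
\[
\Delta f=-3(n+2)f,\qquad|Df|^2=9(\rho^4-f^2),\qquad\la Df,D\rho^2\ra=6f(1-\rho^2).
\]
Since $|f|\le\rho^3$, the critical set of $f$ consists of $\{\rho=0\}=S^{n-8}$ and the $4$-dimensional focal sets $\{f=\pm1\}$. Elsewhere, with $\nu=Df/|Df|$,
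\[
\Delta f-D^2f(\nu,\nu)=-f\Big(3(n-1)+\frac{54\rho^2(1-\rho^2)}{|Df|^2}\Big).
\]
So $\Sigma=\p\Omega=\{f=0\}$ is a closed minimal hypersurface with singular set $S^{n-8}$. Moreover $\{f>c\}$ is smooth and strictly mean convex for $0<c<1$. The set $\Omega$ is mean convex, being a union of components of $S^n\setminus\Sigma$.

Suppose that there is a bowl of speed $\beta$ over $D\subset\Omega$. By Lemma \ref{lem:end}, $\p D$ is a closed minimal hypersurface. The minimum of $f$ on $\p D$ is not $1$, for reasons of dimension. It does not lie in $(0,1)$, by the maximum principle \cite{W10}. So $\p D$ meets $\Sigma$. By Theorem \ref{thm:Il}, applied in $S^n$, they have a common regular point. Since $\p D\subset\bar\Omega$, they coincide near every common regular point. As $\reg\Sigma\setminus\sing\p D$ is connected, it is contained in $\p D$.

By the proof of Lemma \ref{lem:end}, $(\reg\Sigma\setminus\sing\p D)\times\R$ is a smooth limit of stable hypersurfaces of $Q_\beta$. It is therefore stable. The removed set has codimension at least $7$, so a cut-off shows that $\reg\Sigma\times\R$ is stable. Rescaling at a singular point, we find that $\mathcal C\times\R^{n-7}$ is stable. This is a contradiction.
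\end{proof}

\end{document}
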